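# The Gelfand problem for the infinity Laplacian in arbitrary domains: large solutions and the limit of mountain-pass solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limit $p\to\infty$ of $-\Delta_pu=\lambda e^u$, and the limit equation $\min\{|\nabla u|-\Lambda e^u,-\Delta_\infty u\}=0$, in an arbitrary bounded domain. We extend the convergence theorem of Charro, Son and Wang for minimal solutions to the extremal parameter, and we treat the upper branch. Below the extremal parameter there is always a second solution. Its set of maximum points can be any nonempty compact set of incenters. Rescaled mountain-pass solutions converge, along subsequences, to a solution of explicit height with exactly one maximum point. Consequently, the conjecture of Charro, Son and Wang on mountain-pass limits is true for balls and false for every other domain in its scope.

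## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. No boundary regularity is assumed. Put
$$d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega),\qquad R=\max d,\qquad \mathcal M=\{d=R\},\qquad \Lambda^*=\frac1{eR}.$$
Consider $-\Delta_pu=\lambda_pe^u$ with zero boundary values, where $p\to\infty$ and $\lambda_p^{1/p}/p\to\Lambda>0$. For $v=u/p$ the problem reads
$$-\Delta_pv=f_p(v)^p,\qquad v\in W^{1,p}_0(\Omega),\tag{$P_p$}$$
where $f_p(t)=\Lambda_pe^t$ and $\Lambda_p=(\lambda_pp^{1-p})^{1/p}\to\Lambda$. With $f(t)=\Lambda e^t$, the limit problem is
$$\min\{|\nabla u|-f(u),\,-\Delta_\infty u\}=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{$P_\infty$}$$
for $u\in C(\overline\Omega)$, in the viscosity sense. We call $\max u$ the *height* of $u$, and $\{u=\max u\}$ its *peak set*.

For $0<t\le1/e$, let $h_-(t)\le1\le h_+(t)$ be the roots of $he^{-h}=t$. For $\Lambda\le\Lambda^*$ put
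$$m=h_-(\Lambda R),\qquad M=h_+(\Lambda R).$$

### Known results

For finite $p$ see García Azorero, Peral and Puel [8, 9]. The limit with fixed $\lambda$ was found in [14]. To my knowledge, the best results in the present scaling are those of Charro, Son and Wang [3].

1. $(P_\infty)$ is solvable exactly when $\Lambda\le\Lambda^*$. It then has a minimal solution $u_\Lambda$, and $u_\Lambda\le e\Lambda d\le 1$. There is at most one solution of height less than $1$.
2. If $\Lambda<\Lambda^*$, the minimal solutions of $(P_p)$ converge uniformly to $u_\Lambda$.
3. Suppose that
$$d\text{ is differentiable in }\Omega\setminus\mathcal M.\tag{S}$$
This holds for balls, annuli and stadiums, but not for squares or ellipses. Then, for $\Lambda<\Lambda^*$, the function $(M/R)d$ is a second solution.

They conjecture that this second solution is a limit of rescaled mountain-pass solutions.

Related limits with power nonlinearities are studied in [2, 6]. Ercole and Pereira [7] obtain a single peak for limits of extremals of Morrey's inequality, where the source is already a Dirac mass for finite $p$. The idea of prescribing a closed subset of $\mathcal M$ appears, for a nonlocal eigenvalue problem, in Lindgren and Lindqvist [13].

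### New results

**Theorem A (lower branch).** Let $0<\Lambda\le\Lambda^*$.

1. $u_\Lambda$ is the only solution of $(P_\infty)$ of height at most $1$. Its height is $m$ and its peak set is $\mathcal M$. Every other solution has height at least $M$.
2. If the problems $(P_p)$ are solvable, their minimal solutions converge uniformly to $u_\Lambda$. This includes $\Lambda=\Lambda^*$, and in particular the extremal solutions. If $\Lambda<\Lambda^*$, then any solutions $v_p$ with $\limsup\max v_p<M$ converge uniformly to $u_\Lambda$.

For $x\in\Omega$, let $N(x)$ be the set of unit vectors pointing from $x$ to its nearest boundary points. The directional derivatives of $d$ are
$$d'(x;V)=\min_{e\in N(x)}(-e\cdot V).$$
As usual, $x$ is a *critical point* of $d$ if $0\in\operatorname{conv}N(x)$. Let $\mathcal C_r$ be the set of critical points with $d=r$. In particular $\mathcal C_R=\mathcal M$.

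**Theorem B (large solutions).** Let $0<\Lambda\le\Lambda^*$.

1. If a solution of $(P_\infty)$ has height $H>1$, then $H=h_+(\Lambda r)$ for some $r\in(0,R]$, and its peak set lies in $\mathcal C_r$.
2. If $\Lambda<\Lambda^*$, every nonempty compact $K\subset\mathcal M$ is the peak set of a solution of height $M$.
3. If $H=h_+(\Lambda r)\ge2^{14}(1+\log(R/r))$, every nonempty compact $K\subset\mathcal C_r$ is the peak set of a solution of height $H$.

Suppose that the critical values of $d$ are bounded away from zero, as in any $C^2$ domain. Then Theorems A and B determine all possible heights and peak sets for small $\Lambda$.

Up to a constant factor, the energy of $(P_p)$ is
$$I_p(v)=\int_\Omega|\nabla v|^p-\int_\Omega f_p(v)^p.$$
Fix a nonnegative $\varphi_0\in W_0^{1,p}(\Omega)\setminus\{0\}$, and $T$ such that $I_p(t\varphi_0)<0$ for $t\ge T$. Let $c_p$ be the infimum of $\max_\gamma I_p$ over paths $\gamma$ in $W^{1,p}_0(\Omega)$ from $0$ to $T\varphi_0$. A *mountain-pass solution* is any solution of $(P_p)$ with energy $c_p$.

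**Theorem C (upper branch).** Let $0<\Lambda<\Lambda^*$. Mountain-pass solutions $v_p$ exist for large $p$, and they satisfy
$$\max v_p=h_+(\Lambda_pR)+O\!\left(\frac{\log p}p\right).$$
Every sequence of them with $p\to\infty$ has a uniformly convergent subsequence. Every limit solves $(P_\infty)$, has height $M$, and attains its maximum at exactly one point. This point lies in $\mathcal M$.

In particular, the threshold $M$ in Theorem A is sharp in every domain.

**Corollary D.**

1. For $\Lambda<\Lambda^*$, problem $(P_\infty)$ has at least two solutions in every bounded domain. It has at least $2^k$ if $\mathcal M$ has $k$ points, and uncountably many if $\mathcal M$ is infinite.
2. If $\Omega$ is convex and $\Lambda\le\Lambda^*$, the set of heights is exactly $\{m,M\}$, and the solution for $\Lambda=\Lambda^*$ is unique. A ball has exactly two solutions for each $\Lambda<\Lambda^*$.
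3. Assume (S) and $\Lambda<\Lambda^*$. Then $(M/R)d$ is a subsequential limit of mountain-pass solutions if and only if $\Omega$ is a ball. In a ball the whole family converges.

Theorem B(2) also corrects [3, Theorem 8.4]. That theorem asserts, under (S) and a connectedness assumption on $\mathcal M$, that every solution with height in $[m,M]$ is a multiple of $d$. This fails in stadiums and annuli. Its proof uses [3, Lemma 8.7], according to which $\infty$-superharmonic functions have peak set $\mathcal M$. Our solutions are counterexamples to that lemma as well. We use neither statement.

We do not claim that a large solution is determined by its peak set. Nor do we determine which point of $\mathcal M$ is selected in Theorem C.

## 2. Tools

Functions vanishing on $\partial\Omega$ are extended by zero. For a bounded open set $U$ and a positive $g\in C(\overline U)$, let $E[g]$ denote the equation
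$$\min\{|\nabla w|-g(x),-\Delta_\infty w\}=0.$$
We use the following known facts.

**(T1)** If a subsolution of $E[g]$ lies below a supersolution on $\partial U$, then it does so in $U$. For a constant $b>0$, the function $b\operatorname{dist}(\cdot,\partial U)$ solves $E[b]$. See [10], [11, Theorem 4.18 and Remark 4.23] and [3, §2]. By Perron's method [5], there is a continuous solution between any continuous subsolution and supersolution that agree on $\partial U$.

**(T2)** Let $u$ be continuous on $\overline B(x,\ell)$ and $\infty$-superharmonic inside. If $u\ge u(x)-S\ell$ on $\partial B(x,\ell)$, then $u\ge u(x)-S|\cdot-x|$ in the ball. This is comparison with cones [4].

**(T3)** Uniform limits of solutions of $(P_p)$ solve $(P_\infty)$ [3, Proposition 3.1].

By (T2), a nonnegative $\infty$-superharmonic $u\in C(\overline\Omega)$ satisfies
$$u(x')\ge u(x)-\frac{u(x)}{d(x)}|x'-x|\qquad(x\in\Omega,\ x'\in\overline\Omega).\tag{2.1}$$
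In particular, $u$ is $s$-Lipschitz if $u\le sd$.

Our barriers are cones whose vertices lie inside $\Omega$. Given $\eta>0$ and a point $a$ with $d(a)>\eta$, choose a segment from $a$ to a nearest boundary point. Let $y(a)$ be the point on it with $d(y(a))=\eta$. Then $|a-y(a)|=d(a)-\eta$. The next lemma localizes such barriers.

**Lemma 2.1.** Let $z\in\partial\Omega$, $|e|=1$, $\eta>0$, $\omega\ge0$ and $y=z+\eta e$. If $d(x)\ge\eta$ and $d(x)\ge\eta+|x-y|-\omega$, then
$$|x-(z+d(x)e)|\le\omega+\Big(\frac{2\omega\,(d(x)-\eta)\,(d(x)+\omega)}{\eta}\Big)^{1/2}.$$

*Proof.* Put $t=|x-y|$, $\ell=d(x)-\eta$ and $q=t-(x-y)\cdot e$. We have
$$d(x)\le|x-z|\le\eta+t\le d(x)+\omega.$$
Hence $0\le t-\ell\le\omega$ and
$$2\eta q=(\eta+t)^2-|x-z|^2\le2(d(x)+\omega)\omega.$$
Now use $|x-y-\ell e|^2=(t-\ell)^2+2\ell q$. ∎

Suppose $R=1$, $d(y)=\eta\le\frac12$ and $0<\omega\le\frac12$. Define
$$P(y,\omega)=\{x:\ d(x)\ge1-\omega,\ \ |x-y|\le1-\eta+\omega\}.$$
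Apply the lemma with $z$ a nearest boundary point of $y$, and with $2\omega$ in place of $\omega$. It gives
$$\operatorname{diam}P(y,\omega)\le C_\eta\sqrt\omega.\tag{2.2}$$

## 3. Heights and peaks

Let $u$ solve $(P_\infty)$ and have height $H$. Comparison gives first $u\ge0$ and then
$$\Lambda d\le u\le f(H)d.\tag{3.1}$$
The next lemma is a form of the increasing slope estimate of [4].

**Lemma 3.1.** If $x\in\Omega$ and $0<\ell<d(x)$, there is $y$ with $|y-x|=\ell$ and
$$f(u(x))\,d(y)\le u(y)\le u(x)-f(u(x))\,\ell.$$

*Proof.* Let $y$ minimize $u$ on $\partial B(x,\ell)$, and put $S=(u(x)-u(y))/\ell$. By (T2), $u\ge u(x)-S|\cdot-x|$ in the ball.

Let $0<b<f(u(x))$. For small $\rho$, the function $u$ is a supersolution of $E[b]$ in $B(x,\rho)$. Thus $u\ge u(x)-S\rho+b(\rho-|\cdot-x|)$ there. Evaluating at $x$ gives $S\ge b$. Hence $S\ge f(u(x))$, which is the second inequality.

For $x'$ on the open segment from $x$ to $y$, the cone bound gives $u(x')-u(y)\ge S|x'-y|$. By (2.1), $u(x')\ge Sd(x')$. Let $x'\to y$. ∎

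Letting $\ell\to0$ and using (3.1), we obtain
$$ue^{-u}\ge\Lambda d\ \text{ in }\Omega,\qquad He^{-H}=\Lambda d(x_0)\ \text{ at every peak }x_0.\tag{3.2}$$

**Proof of Theorem A(1).** Suppose $H\le1$. For $x\in\mathcal M$ and any peak $x_0$,
$$He^{-H}\ge u(x)e^{-u(x)}\ge\Lambda R\ge\Lambda d(x_0)=He^{-H}.$$
Equality holds throughout. So $H=m$ and the peak set is $\mathcal M$.

For uniqueness we use a scaling argument in the manner of Krasnosel'skii [12]. Let $w$ be any solution, and let $\theta$ be the largest number in $[0,1]$ with $\theta u\le w$. Since $u\le1$,
$$e^{\theta-1}f(u)\le f(\theta u)\le f(w).$$
Thus $e^{\theta-1}u$ is a subsolution of $E[f(w)]$, and (T1) gives $e^{\theta-1}u\le w$. If $\theta<1$, then $\theta<e^{\theta-1}<1$, a contradiction. Hence $u$ is the minimal solution $u_\Lambda$.

If $H>1$, then (3.2) gives $H=h_+(\Lambda d(x_0))\ge M$. ∎

**Proof of Theorem B(1).** By (3.2), it remains to show that every peak $x_0$ is critical. Put $s=f(H)$ and $r=d(x_0)$, so that $H=sr$. By (3.1), $u$ is $s$-Lipschitz. Along a sequence $\rho\to0$, the functions
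$$X\mapsto\frac{u(x_0+\rho X)-H}{\rho}$$
converge locally uniformly to an $s$-Lipschitz function $U\le0$ with $U(0)=0$.

Fix a differentiability point $X$ of $U$ and $L>0$. Apply Lemma 3.1 at $x=x_0+\rho X$ with $\ell=\rho L$, and write $y=x+\rho Le_\rho$. Then
$$d(y)\le\frac{u(x)}{f(u(x))}-\rho L\le r\exp(s\rho|X|)-\rho L.$$
Along a subsequence $e_\rho$ converges to a unit vector $e$, and
$$U(X+Le)\le U(X)-sL,\qquad d'(x_0;X+Le)\le H|X|-L.$$
The first inequality and the Lipschitz bound force $\nabla U(X)=-se$. In particular, $e$ does not depend on $L$. Divide the second inequality by $L$ and let $L\to\infty$. This gives $d'(x_0;e)\le-1$, that is, $e\in N(x_0)$.

So $\nabla U\in-sN(x_0)$ almost everywhere. If $0\notin\operatorname{conv}N(x_0)$, there is $\xi$ with $\xi\cdot e\le-1$ for all $e\in N(x_0)$. Then $\xi\cdot\nabla U\ge s$ almost everywhere, so $U(\xi)\ge s>0$. This is a contradiction. ∎

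## 4. Solutions with a prescribed peak set

Let $K\subset\mathcal C_r$ be nonempty and compact. Put $d_K=\operatorname{dist}(\cdot,K)$ and $H=h_+(\Lambda r)$. After a dilation, which replaces $\Lambda$ by $\Lambda r$, we may assume $r=1$. Then $f(t)=He^{t-H}$.

### The iteration

Put $u_0=0$, and suppose that $u_k\in C(\overline\Omega)$ satisfies $u_k\le H$. In $\Omega\setminus K$, the function $Hd$ is a supersolution of $E[f(u_k)]$. The function $H(1-d_K)_+$ is a subsolution there, because it is a maximum of $\infty$-harmonic functions. The two agree on $K\cup\partial\Omega$. Hence there is $u_{k+1}\in C(\overline\Omega)$ solving $E[f(u_k)]$ in $\Omega\setminus K$, with
$$H(1-d_K)_+\le u_{k+1}\le Hd.\tag{4.1}$$

Under the hypotheses of Theorem B(2) or B(3), we shall prove by induction that
$$u_k\le H-\psi(d_K)\quad\text{in }\Omega\text{ for all }k,\tag{4.2}$$
for a fixed function $\psi$ with $\psi(0)=0$ and $\psi(t)>0$ for $t>0$. In particular, the iteration continues indefinitely. We first show that (4.2) suffices.

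No smooth $\phi$ can touch a function satisfying (4.1) from below at $x_0\in K$. Indeed, $\phi$ would then touch $H|\cdot-z|$ from below for every nearest boundary point $z$ of $x_0$. This would give $\nabla\phi(x_0)=-He$ for all $e\in N(x_0)$, whereas $N(x_0)$ has at least two elements.

So the $u_k$ are $\infty$-superharmonic in all of $\Omega$, and they are $H$-Lipschitz by (2.1). By comparison they increase with $k$. Their uniform limit $u$ satisfies (4.1), and by stability it solves the equation in $\Omega\setminus K$.

At $x_0\in K$ the supersolution condition is vacuous. If $\phi$ touches $u$ from above at $x_0$, the lower bound in (4.1) gives $|\nabla\phi(x_0)|\le H=f(u(x_0))$. Thus $u$ solves $(P_\infty)$. By (4.1) and (4.2), it has height $H$ and peak set $K$.

### Proof of Theorem B(2)

Here $R=1$ and $H=M>1$. Fix $\eta\in(0,\frac12)$ and $\beta\in(0,1)$ with $M\beta(1-\eta)>1$. We prove (4.2) with $\psi(t)=ct^2$, where $c>0$ is small and independent of $k$. It holds for $k=0$. Assume it for $k$.

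Let $a\in\Omega\setminus K$ and $\varepsilon=c\,d_K(a)^2$. Note that $\varepsilon\le c(\operatorname{diam}\Omega)^2$. We must show that $u_{k+1}(a)\le M-\varepsilon$. If $d(a)\le1-\varepsilon$, this follows from (4.1). Otherwise put
$$y=y(a),\qquad g(x)=M\eta+Me^{-\beta\varepsilon}|x-y|,\qquad U=\{x\in\Omega:u_{k+1}(x)>g(x)\}.$$
By (4.1), $y\notin U$, and every $x\in U$ satisfies
$$|x-y|\le e^{\beta\varepsilon}(1-\eta)\le1-\eta+2\varepsilon.$$

We claim that every $x\in U$ satisfies $x\notin K$ and $u_k(x)\le M-\beta\varepsilon$. This is clear if $d(x)\le1-\varepsilon$, since $u_k\le Md$. Otherwise $x,a\in P(y,2\varepsilon)$, and (2.2) gives $|x-a|\le C_\eta\sqrt{2c}\,d_K(a)$. For small $c$ it follows that $d_K(x)^2\ge\beta d_K(a)^2$. The induction hypothesis now proves the claim.

Therefore $f(u_k)\le Me^{-\beta\varepsilon}$ in $U$, and $g$ is a supersolution of $E[f(u_k)]$ there. Since $u_{k+1}\le g$ on $\partial U$, comparison shows that $U$ is empty. For small $c$ we conclude that
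$$u_{k+1}(a)\le g(a)\le M-M(1-\eta)(1-e^{-\beta\varepsilon})\le M-\varepsilon.\qquad∎$$

### Proof of Theorem B(3)

Now $R\ge1$ and $H\ge2^{14}(1+\log R)$. We prove (4.2) with
$$\psi(t)=\tfrac H4\min\{t,\tfrac1{16}\}^2.$$
It holds for $k=0$. Assume it for $k$. We first show that
$$u_{k+1}(a)\le H(1-\tau^2/2)\qquad\text{if }0<\tau:=d_K(a)\le\tfrac1{16}.\tag{4.3}$$

Let $x_0\in K$ be nearest to $a$. Since $x_0$ is critical, some $e\in N(x_0)$ has $e\cdot(a-x_0)\ge0$. Therefore
$$d(a)\le|a-x_0-e|\le1+\tau^2/2.$$
By (4.1) we may assume $d(a)\ge1-\tau^2/2$. Put
$$\eta=d(a)-\tfrac1{32},\qquad y=y(a),\qquad\sigma=32\tau^2\le\tfrac18,$$
and define
$$g(x)=H\big(\eta+(1-\sigma)|x-y|\big),\qquad U=\{x\in\Omega:u_{k+1}(x)>g(x)\}.$$
Again $y\notin U$.

We claim that $d_K>\tau/8$ in $U$. Suppose that $x\in U$ and $d_K(x)\le\tau/8$. Then
$$|d(x)-d(a)|\le\frac\tau8+\frac{\tau^2}2\le\frac{5\tau}{32},\qquad 0<d(x)-\eta\le\frac{21}{512}.$$
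Since $x\in U$, we have $(1-\sigma)|x-y|<d(x)-\eta$, so $|x-y|\le3/64$. Thus Lemma 2.1 applies, on the ray through $y$ and $a$, with $\omega=3\sigma/64=3\tau^2/2$. Since $(d(x)+\omega)/\eta<2$, it gives
$$|x-a|\le\frac{5\tau}{32}+\frac{3\tau}{32}+\Big(\frac{126}{512}\Big)^{1/2}\tau\le\frac{3\tau}4.$$
Hence $d_K(x)\ge\tau/4$, a contradiction.

By the claim and the induction hypothesis,
$$f(u_k)\le He^{-H\tau^2/256}\le He^{-2\sigma}\le H(1-\sigma)\quad\text{in }U.$$
As before, comparison shows that $U$ is empty. Thus $u_{k+1}(a)\le g(a)=H(d(a)-\tau^2)$, which proves (4.3).

In $V=\{x\in\Omega:d_K(x)>1/16\}$ we have $f(u_k)\le b:=He^{-H/1024}$. By (4.3), $u_{k+1}\le H(1-\frac1{512})$ on $\partial V$. Comparison with $H(1-\frac1{512})+bd$ gives
$$u_{k+1}\le H\Big(1-\frac1{512}+Re^{-H/1024}\Big)\le H\Big(1-\frac1{1024}\Big)\quad\text{in }V.$$
This completes the induction. ∎

## 5. Convergence of the lower branch

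From now on $p$ is large, $\delta_p=(\log p)/p$, and constants $C,c>0$ do not depend on $p$. Fix a ball $B$ containing the unit neighborhood of $\Omega$. For $w\in W^{1,p}(B)$,
$$|w(x)-w(x')|\le\|\nabla w\|_{L^p(B)}\big(|x-x'|+C\delta_p\big)\qquad(x,x'\in\overline\Omega).\tag{5.1}$$
To see this, average $w$ over balls of radius $1/p$. By Hölder's inequality, the average has gradient at most $|B_{1/p}|^{-1/p}\|\nabla w\|_p\le(1+C\delta_p)\|\nabla w\|_p$. By Morrey's inequality, whose constant is uniform for $p\ge2n$, it differs from $w$ by at most $Cp^{-1}\|\nabla w\|_p$.

Write $A(w)=\int_\Omega|\nabla w|^p$. For a solution $v$ of $(P_p)$, let $\nu$ be the measure $f_p(v)^p\,dx$ on $\Omega$. Then $v\ge0$ and
$$A(v)=\int v\,d\nu,\qquad I_p(v)=\int(v-1)\,d\nu.\tag{5.2}$$
If $\|\nabla v_p\|_p$ is bounded, then $(v_p)$ is bounded in $W_0^{1,2n}(\Omega)$, and hence precompact in $C(\overline\Omega)$.

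**Proof of Theorem A(2).** If $(P_p)$ is solvable, monotone iteration from $0$ gives a minimal solution $v$. We first check that $v$ minimizes $I_p$ on $\{\varphi\in W_0^{1,p}(\Omega):\varphi\le v\}$.

A minimizer $\varphi$ exists by the direct method. Let $w\in W^{1,p}_0(\Omega)$ solve $-\Delta_pw=f_p(\varphi)^p$. Then $w\le v$ by comparison. By convexity of $f_p^p$ and the minimizing property of $w$,
$$I_p(w)\le A(w)-\int f_p(\varphi)^p-p\int f_p(\varphi)^p(w-\varphi)\le I_p(\varphi).$$
The last inequality is strict unless $w=\varphi$. So $\varphi$ is a solution, and $\varphi=v$ by minimality.

It follows that $t\mapsto I_p(tv)$ has nonnegative second derivative at its critical point $t=1$. This gives $\int v^2d\nu\le A(v)$. For any $\theta>1$, splitting the first integral in (5.2) at $v=\theta$ yields
$$A(v)\le\theta|\Omega|f_p(\theta)^p+\theta^{-1}A(v).$$
For fixed $p$, this bound is uniform in $\lambda_p$ up to the extremal parameter, so the problem is solvable there too.

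Letting $p\to\infty$ and then $\theta\downarrow1$, we get $\limsup\|\nabla v_p\|_p\le e\Lambda$. By (5.1) and (T3), every subsequential limit is a solution of height at most $e\Lambda R\le1$. By Theorem A(1), it equals $u_\Lambda$.

For the last assertion, bounded heights and (5.2) give bounded $\|\nabla v_p\|_p$. Every limit has height less than $M$, and so equals $u_\Lambda$. ∎

## 6. Proof of Theorem C

Dilate so that $R=1$. **In this section** we write $I$, $f$ and $M$ for $I_p$, $f_p$ and $h_+(\Lambda_p)$. We write $M_\infty=h_+(\Lambda)>1$ for the limit of $M$. Thus $f(t)=Me^{t-M}$. By concavity of $t-f(t)$,
$$t-f(t)\ge c(M-t)\ \text{ on }[1,M],\qquad f(t)-t\ge c(t-M)\ \text{ on }[M,\infty).\tag{6.1}$$

### Step 0. Variational facts

If $\|\nabla w\|_p=1$, then $|w|\le1+C\delta_p$ by (5.1). Since $e\Lambda<1$, this gives $I(w)\ge\frac12$ for large $p$. The endpoint $T\varphi_0$ therefore lies outside the unit sphere, and $c_p\ge\frac12$. Also
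$$2I(w)-\tfrac1pI'(w)w=A(w)+\int(w-2)f(w)^p,$$
and the last integral is bounded below for fixed $p$. So Palais–Smale sequences are bounded. They have convergent subsequences, by the compact embedding into $C(\overline\Omega)$ and the uniform monotonicity of $-\Delta_p$. The mountain-pass theorem [1] gives a solution at level $c_p$.

Let $v=v_p$ be any such solution. For every nonnegative $w\in W^{1,p}_0(\Omega)\setminus\{0\}$,
$$0<I(v)=\max_{t>0}I(tv)\le\max_{t>0}I(tw).\tag{6.2}$$
For the last inequality, take $T'$ large and use the polygonal path through $0$, $T'w$, $T'\varphi_0$ and $T\varphi_0$. The energy is negative on its last two segments.

For the equality, write
$$\frac d{dt}I(tv)=pt^{p-1}\big(A(v)-q(t)\big),\qquad q(t)=t^{1-p}\int vf(tv)^p.$$
The function $q$ is strictly convex and tends to infinity at $0$ and at $\infty$. So $I(tv)$ decreases, then increases on at most one interval, and then decreases. Since $t=1$ is critical and $I(v)>I(0)$, it is the global maximum.

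### Step 1. The height

We have $d\ge1-1/p$ on a ball of radius $1/p$. So, with $t'=t(1-1/p)$,
$$I(td)\le|\Omega|t^p-|B_{1/p}|f(t')^p.$$
If $I(td)>0$, then $f(t')\le(1+C\delta_p)t'$. This bounds $t'$, and (6.1) then gives $t\le M+C\delta_p$. By (6.2), $I(v)\le p^CM^p$.

Put $\theta=(1+M)/2$. Since $v\le C(v-1)$ where $v\ge\theta$, (5.2) gives
$$\nu(\Omega)\le A(v)\le CI(v)+Cf(\theta)^p\le p^CM^p.\tag{6.3}$$
Hence $\|\nabla v\|_p\le M+C\delta_p$, and by (5.1),
$$v\le Md+C_0\delta_p.\tag{6.4}$$

Let $H=\max v$. Since $I(v)>0$, we have $H>1$. From $A(v)\le H|\Omega|f(H)^p$ and (5.1) we get $H\le f(H)+C\delta_p$. Together with (6.1) and (6.4), this gives $|H-M|\le C\delta_p$.

So the family is precompact. Every limit $u$ solves $(P_\infty)$, has height $M_\infty$, and satisfies $u\le M_\infty d$. Its peaks therefore lie in $\mathcal M$. Fix a sequence $v_p\to u$. It remains to show that $u$ has only one peak.

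Fix $\eta\in(0,\frac12)$ and $\gamma$ such that
$$1+2\eta<M_\infty(1-2\eta),\qquad1<\gamma<M_\infty(1-\eta).\tag{6.5}$$

### Step 2. Every peak carries a polynomial share of the mass

We prove that for every peak $x_0$ of $u$ and every $\rho>0$,
$$\nu(B(x_0,\rho))\ge p^{-C}M^p\quad\text{for large }p.\tag{6.6}$$
Uniform convergence alone would give only the factor $e^{-o(p)}$.

**Claim.** There are $C_1,\varepsilon_0>0$ with the following property. If $C_1\delta_p\le\varepsilon\le\varepsilon_0$ and $v\le M-\varepsilon$ in $B(a,C_1\sqrt\varepsilon)$, then $v(a)\le M-\gamma\varepsilon$.

*Proof.* Take $C_1\ge C_0$. By (6.4),
$$v\le M-M\varepsilon\le M-\gamma\varepsilon\quad\text{wherever }d\le1-2\varepsilon.\tag{6.7}$$
So we may assume $d(a)>1-2\varepsilon$. Put
$$y=y(a),\qquad b=Me^{-\varepsilon},\qquad g(x)=M\eta+C_0\delta_p+b|x-y|,\qquad U=\{v>g\}.$$
By (6.4), $v(y)\le g(y)$, and $|x-y|\le1-\eta+2\varepsilon$ for $x\in U$.

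Each $x\in U$ thus either has $d(x)\le1-2\varepsilon$, or lies with $a$ in $P(y,2\varepsilon)$. In the second case, (2.2) gives $|x-a|<C_1\sqrt\varepsilon$ if $C_1$ is large. By (6.7) and the hypothesis, $v\le M-\varepsilon$ in $U$. That is, $f(v)\le b$ in $U$.

Testing the equation with $(v-g)_+$ gives
$$\int_U|\nabla v|^p\le\int_Ub|\nabla v|^{p-1}+Cb^p.$$
By Young's inequality, $\int_U|\nabla v|^p\le Cpb^p$. Hence
$$\|\nabla\max\{v,g\}\|_{L^p(B)}\le b(1+C\delta_p).$$
Apply (5.1) to $\max\{v,g\}$ at $a$ and $y$. We obtain
$$v(a)\le M\eta+Me^{-\varepsilon}(1-\eta)+C\delta_p,$$
with $C$ independent of $C_1$. By (6.5), this is at most $M-\gamma\varepsilon$ if $\varepsilon_0$ is small and $C_1$ is large. ∎

Choose $\varepsilon_*\in(0,\varepsilon_0]$ with $C_1\sqrt{\varepsilon_*}/(1-\gamma^{-1/2})<\rho/2$. Suppose that $v\le M-C_1\delta_p$ in $B(x_0,\rho/2)$. Apply the Claim successively with $\varepsilon=\gamma^jC_1\delta_p$, $j=0,1,\dots$, as long as $\varepsilon\le\varepsilon_*$. Each application shrinks the radius by $C_1\sqrt\varepsilon$, and the total loss is less than $\rho/2$. We get $v(x_0)\le M-\varepsilon_*$, which is false for large $p$.

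So $v(a)>M-C_1\delta_p$ at some $a\in B(x_0,\rho/2)$. By (5.1) and (6.4), $v\ge M-C\delta_p$ on $B(a,1/p)\subset\Omega$. This proves (6.6).

### Step 3. Removing one of two peaks

Suppose that $u$ has peaks $x_1\ne x_2$. We shall cut off one of them and contradict (6.2).

Put $\rho=|x_1-x_2|/4$ and $N=\nu(\Omega)$. After relabeling and passing to a subsequence, $\nu(B(x_1,2\rho))\le N/2$. Consider the balls centered at $x_1$ with radii $\rho+jp^{-1/10}$, for $0\le j\le\lfloor\rho p^{1/10}\rfloor$. By (6.3) and (6.6), the product of their successive mass ratios is at most $p^C$. So two consecutive balls $B'\subset B''$ satisfy
$$\nu(B'')=(1+o(1))\mu,\qquad\text{where }\ p^{-C}M^p\le\mu:=\nu(B')\le N/2.$$

Set
$$\alpha=p^{-1/2},\qquad\kappa=p^{-1/4},\qquad b=M(1-\alpha),$$
$$Z=\{v\ge M-\alpha\},\qquad S=Z\cap\overline{B'}.$$
Both $b^p$ and $f(M-\alpha)^p$ are at most $M^pe^{-\sqrt p}$. They are therefore $o(\mu)$, even after multiplication by a fixed power of $p$. By (6.4), $v\le M+\alpha$ everywhere and $d\ge1-C\alpha$ on $Z$. It follows that
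$$\nu(\Omega\setminus Z)=o(\mu),\qquad\nu(S)=(1+o(1))\mu,$$
$$A(v)=(M+o(1))N,\qquad I(v)=(M-1+o(1))N.\tag{6.8}$$

*(a) Locating the gradient energy associated with $S$.* Put
$$g_1=M+2\alpha-b\operatorname{dist}(\cdot,S),\qquad\zeta=\min\{1,(g_1-v)_+/\alpha\}.$$
Then $\zeta=1$ on $S$. Test the equation with $\zeta\,(v-2M\eta)_+$. In the term containing $\nabla\zeta$, use
$$|\nabla v|^{p-2}\nabla v\cdot\nabla(g_1-v)\le|\nabla v|^{p-1}(b-|\nabla v|)\le b^p.$$
We obtain
$$(M-\alpha-2M\eta)\,\nu(S)\le\int_{\{2M\eta<v<g_1\}}|\nabla v|^p+C\alpha^{-1}b^p.$$
Next, testing with $(bd-v)_+$ and using Young's inequality gives
$$0\le\int_{\{v<bd\}}\big(b|\nabla v|^{p-1}-|\nabla v|^p\big)\le\frac1p\int_{\{v<bd\}}\big(b^p-|\nabla v|^p\big).$$
Thus $\int_{\{v<bd\}}|\nabla v|^p=o(\mu)$. Hence the set $G=\{2M\eta<v<g_1,\ v\ge bd\}$ satisfies
$$\int_G|\nabla v|^p\ge\big(M(1-2\eta)-o(1)\big)\mu.\tag{6.9}$$
For $x\in G$, (6.4) and the inequality $bd(x)<g_1(x)$ give
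$$d(x)\ge\tfrac32\eta,\qquad d(x)+\operatorname{dist}(x,S)\le1+C\alpha.\tag{6.10}$$

*(b) The competitor.* Let $Y=\{y(x):x\in G\}$, and put
$$g_2=M\eta+M(1-\kappa)\operatorname{dist}(\cdot,Y),\qquad D=\{v>g_2\},\qquad w=\min\{v,g_2\}.$$
Then $w\in W_0^{1,p}(\Omega)$ is nonnegative and nonzero.

For $x\in G$, (6.10) and $\alpha=o(\kappa)$ give
$$g_2(x)\le Md(x)-M\kappa(d(x)-\eta)\le Md(x)-\tfrac12M\kappa\eta<bd(x)\le v(x).$$
So $G\subset D$. Since $|\nabla g_2|\le b$, (6.9) implies
$$A(w)\le A(v)-\big(M(1-2\eta)-o(1)\big)\mu.\tag{6.11}$$

Now let $x'\in D\cap Z$. For some $x\in G$, the point $y=y(x)$ satisfies
$$M\eta+M(1-\kappa)|x'-y|<v(x')\le M+\alpha.$$
Thus $x'\in P(y,C\kappa)$. Let $a\in S$ be nearest to $x$. By (6.10),
$$|a-y|\le|a-x|+d(x)-\eta\le1-\eta+C\alpha,$$
so $a\in P(y,C\kappa)$ too. By (2.2), $|x'-a|\le Cp^{-1/8}<p^{-1/10}$. Hence $D\cap Z\subset B''$, and
$$\nu(D)\le(1+o(1))\mu.\tag{6.12}$$

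### Step 4. The contradiction

Let $t=1+\tau/p$ maximize $I(tw)$ over $t>0$. By (6.2) and (6.11),
$$t^pA(v)\ge t^pA(w)\ge I(tw)\ge I(v).$$
By (6.8), $\tau$ is bounded below. We claim that
$$e^{\tau(M-1)}\le1+2\eta+o(1).\tag{6.13}$$
This is clear if $\tau\le0$. Suppose $\tau>0$. Since $t$ is a critical point and $w=v$ outside $D$,
$$e^\tau A(w)\ge t^{p-1}A(w)=\int wf(tw)^p\ge(M-\alpha)e^{\tau(M-\alpha)}\nu(Z\setminus D).$$
Since $\mu\le N-\mu$, estimates (6.8), (6.11) and (6.12) give
$$\nu(Z\setminus D)\ge(1-o(1))(N-\mu),\qquad A(w)\le M(1+2\eta+o(1))(N-\mu).$$
Hence $e^{\tau(M-1-\alpha)}\le1+2\eta+o(1)$. So $\tau$ is bounded, and (6.13) follows.

As $\tau$ is bounded, $t^p=e^\tau+o(1)$. By (6.12) and $\nu(\Omega\setminus Z)=o(\mu)$,
$$\int_Df(tv)^p=\int_De^{\tau v}\,d\nu\le(e^{\tau M}+o(1))\mu.$$
Using (6.2), (6.11) and (6.13), we conclude that
$$0\le I(tw)-I(tv)\le t^p\big(A(w)-A(v)\big)+\int_Df(tv)^p\le e^\tau\mu\,\big(1+2\eta-M(1-2\eta)+o(1)\big).$$
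By (6.5), the right side is negative for large $p$. This contradiction proves Theorem C. ∎

## 7. Proof of Corollary D

We return to the notation $M=h_+(\Lambda R)$ and $f(t)=\Lambda e^t$.

(1) Count $u_\Lambda$, and one solution from Theorem B(2) for each nonempty compact subset of $\mathcal M$. An infinite compact subset of $\mathbb R^n$ has uncountably many compact subsets.

(2) Let $\Omega$ be convex and $x_0\in\mathcal C_r$. For each $e\in N(x_0)$, the supporting hyperplane at $x_0+re$ gives
$$d(x)\le r-e\cdot(x-x_0)\quad\text{in }\Omega.$$
Taking a convex combination in which the vectors $e$ sum to zero, we get $d\le r$. So $R$ is the only critical value. The assertions on heights and on uniqueness at $\Lambda^*$ follow from Theorems A and B.

In a ball, a solution of height $H\in\{m,M\}$ peaks at the center. Then (2.1) gives $u\ge(H/R)d$, while (3.1) gives $u\le f(H)d=(H/R)d$. So there is exactly one solution of each height.

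(3) In a ball, Theorem C and part (2) show that the whole family converges to $(M/R)d$.

Conversely, suppose that $(M/R)d$ is a limit of mountain-pass solutions. By Theorem C, $\mathcal M=\{x_0\}$. By (S), each point of $\Omega\setminus\{x_0\}$ has a unique nearest boundary point. So $\nabla d$ is a continuous unit vector field there.

Take a maximal integral curve of $\nabla d$ starting at $x\in\Omega\setminus\{x_0\}$. Along it $d$ increases at unit rate, so the curve reaches $x_0$ at time $R-d(x)$. Hence $|x-x_0|<R$. Thus $\Omega\subset B(x_0,R)\subset\Omega$, and $\Omega$ is a ball. ∎
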